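\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}

\title[Metric density theorems for Sudler products]
{A short proof of the metric density theorems for Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_N(\al)=\prod_{n=1}^N|2\sin(\pi n\al)|$, and let $\psi$ be positive and
non-decreasing with $\sum 1/\psi(k)=\infty$. We give an elementary proof of
Hauke's theorems that, for almost every $\al$, the inequality
$\log P_N(\al)\le-\psi(\log N)$ holds with upper density $1$, and
$\log P_N(\al)\ge\psi(\log N)$ holds with upper density at least $1/2$.
The proof needs no Ostrowski expansions, no cotangent sums and no trimmed sums
of partial quotients. It also shows that the second upper density equals $1/2$
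as soon as $\psi(k)/k\to\infty$, where previously $\psi(k)\ge Ck\log k$ was
required.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The Sudler products of a real number $\al$ are
\[
P_N(\al):=\prod_{n=1}^N|2\sin(\pi n\al)|,\qquad N\ge0,
\]
with $P_0(\al)=1$. Their study goes back to Erd\H{o}s and Szekeres \cite{ES}
and to Sudler \cite{Su}. We are concerned with how often $P_N(\al)$ is very
small or very large when $\al$ is a typical irrational. Given a non-decreasing
function $\psi:(0,\infty)\to(0,\infty)$, put
\begin{align*}
E^-&:=\{N\in\mathbb N:\log P_N(\al)\le-\psi(\log N)\},\\
E^+&:=\{N\in\mathbb N:\log P_N(\al)\ge\psi(\log N)\}.
\end{align*}

Lubinsky \cite{Lu} found that the almost sure size of $\log P_N(\al)$ is
governed by the series $\sum1/\psi(k)$. When this series diverges, Borda
\cite{Bo} showed that both sets have upper density at least $0.26$ for almost
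every $\al$, and he asked whether their union has upper density $1$. Hauke
\cite{Ha} answered this question with two theorems, which we prove in the
following form.

\begin{theorem}\label{thm1}
Suppose that $\psi$ is positive and non-decreasing, and that
$\sum_{k\ge1}1/\psi(k)$ diverges. Then $E^-$ has upper density $1$ for almost
every $\al$.
\end{theorem}

\begin{theorem}\label{thm2}
Under the same assumptions, $E^+$ has upper density at least $1/2$ for almost
every $\al$. If in addition $\psi(k)/k\to\infty$, then its upper density is
exactly $1/2$ for almost every $\al$.
\end{theorem}

The argument in \cite{Ha} factors $P_N(\al)$ into shifted products according to
the Ostrowski expansion of $N$. Every factor is estimated with the cotangent sum
bounds of Aistleitner and Borda \cite{AB2}, and the errors are added up by means
of the Diamond--Vaaler theorem \cite{DV}. We replace this by a single division
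with remainder, $N=bq_k+r$, where $p_k/q_k$ is a convergent of $\al$. The
quotient $b$ gives an explicit main term. The remainder $r$ gives a Sudler
product at the rational number $p_k/q_k$, which is controlled on average by
orthogonality. Apart from textbook identities, the only result we quote in the
proofs is the Khintchine--L\'evy theorem on the growth of $q_k$.

\subsection*{Remarks on Theorems \ref{thm1} and \ref{thm2} and related work}
\begin{itemize}
\item In \cite{Ha}, equality in Theorem \ref{thm2} is obtained when
$\liminf\psi(k)/(k\log k)$ exceeds a large absolute constant, and it is asked
how far this can be relaxed. Our condition $\psi(k)/k\to\infty$ is weaker. It
cannot be replaced by $\psi(k)\gg k$, since equality fails on a set of positive
measure for $\psi(k)=(1/2-\eps)k$, as explained in \cite{Ha}. We do not decide
whether $\psi(k)\ge k/2$ is enough.

\item The proof of Theorem \ref{thm1} in \cite{Ha} starts by enlarging $\psi$ so
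that $\psi(k)/(k\log k)\to\infty$. This is not always compatible with
divergence. For example, let $\psi(x)=2^{i^2}$ for $2^{(i-1)^2}<x\le2^{i^2}$.
For $i\ge2$, this range contributes at least $1/2$ to $\sum1/\psi(k)$, but only
$O(i^{-2}\log i)$ to $\sum1/\max\{\psi(k),k\log k\}$, as one sees by splitting
it at $2^{i^2}/i^2$. Our proof makes no such reduction, so it covers these
functions too.

\item Several ideas below are borrowed. The use of one dominant partial
quotient, and the resulting explanation of the densities $1$ and $1/2$, are
Hauke's. Cutting the product into blocks of length $q_k$ is standard (see e.g.\
\cite{GKN}). The main term in Lemma \ref{lem:formula} is familiar from
\cite{AB2,Ha}, and its error term is handled as in the proof of the
Denjoy--Koksma inequality. The case $b=0$ of that lemma is a crude form of the
transfer principle of \cite{AB1}, and the reflection principle
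\eqref{reflection} comes from \cite{ATZ,AB1}. Lemma \ref{lem:sigma} is an easy
rational analogue of the variance estimates of Borda \cite{Bo}, who follows
Beck \cite{Be}.

\item Fr\"uhwirth and Hauke \cite{FH} later proved upper density results for
Birkhoff sums of functions with jumps or with an asymmetric logarithmic
singularity. For symmetric singularities, such as that of $\log|2\sin(\pi x)|$,
they obtain only an upper bound for the sums.
\end{itemize}

\section{Notation and preliminary results}

\subsection{Notation}
Throughout, $\al\in(0,1)$ is irrational, $\lambda$ is Lebesgue measure, and
$\|x\|$ is the distance from $x$ to $\mathbb Z$. The constants implied by $O$
and $\ll$ are absolute. We set
\[
f(x):=\log|2\sin(\pi x)|,\qquad F(x):=\int_0^xf(t)\,\mathrm dt,
\]
and we write $S_N(x):=\log P_N(x)=\sum_{n=1}^Nf(nx)$.

\subsection{The function $f$}
The function $f$ is even and $1$-periodic, has mean zero, and increases strictly
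on $(0,1/2]$. Thus $F$ is continuous, vanishes at $0$, $1/2$ and $1$, and is
strictly convex on $[0,1/2]$ and strictly concave on $[1/2,1]$. Hence
\begin{equation}\label{sign}
F<0\ \text{ on }(0,1/2),\qquad F>0\ \text{ on }(1/2,1).
\end{equation}
Factoring $z^q-1$ gives
\begin{equation}\label{mult}
\sum_{j=0}^{q-1}f(x+j/q)=f(qx),\qquad \sum_{j=1}^{q-1}f(j/q)=\log q.
\end{equation}
For a reduced fraction $p/q$, the second identity and the substitution
$n\mapsto q-n$ give the reflection principle
\begin{equation}\label{reflection}
S_r(p/q)+S_{q-1-r}(p/q)=\log q,\qquad 0\le r<q.
\end{equation}
Finally, partial summation in the tail of the Fourier series
$f(x)=-\sum_{m\ge1}\cos(2\pi mx)/m$ shows that, for $q\ge2$ and
$x\notin\mathbb Z$,
\begin{equation}\label{fourier}
f(x)=-\sum_{1\le m<q/2}\frac{\cos(2\pi mx)}m+O\Big(\frac1{q\|x\|}\Big).
\end{equation}

\subsection{Continued fractions}
The following facts can be found in \cite{RS}. Let $\al=[0;a_1,a_2,\dots]$ have
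convergents $p_k/q_k$. For $k\ge1$ we have $q_{k+1}=a_{k+1}q_k+q_{k-1}$, and so
$q_{k+1}\ge2q_{k-1}$. With $\al_{k+1}:=[a_{k+1};a_{k+2},\dots]$,
\begin{equation}\label{delta}
\delta_k:=|q_k\al-p_k|=\frac1{\al_{k+1}q_k+q_{k-1}},\qquad
\frac1{q_{k+1}+q_k}<\delta_k<\frac1{q_{k+1}}.
\end{equation}

\subsection*{Metrical results}
Prescribing $a_1,\dots,a_k$ confines $\al$ to an interval $I$ with endpoint
$p_k/q_k$. For $n\in\mathbb N$, the part of $I$ on which $a_{k+1}\ge n$ has
length $1/(q_k(nq_k+q_{k-1}))$ by \eqref{delta}. Therefore
\begin{equation}\label{cylinder}
\lambda\{\al\in I:a_{k+1}\ge n\}\ge\lambda(I)/n.
\end{equation}
The Khintchine--L\'evy theorem \cite[Chapter 5]{RS} states that, for almost
every $\al$,
\begin{equation}\label{levy}
\lim_{k\to\infty}\frac{\log q_k}k=\frac{\pi^2}{12\log2}<2.
\end{equation}

\section{Heuristic behind the proofs}

This section is for orientation only. For $N=bq_k+r<q_{k+1}$, we shall see that
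\[
S_N(\al)\approx a_{k+1}F(N/q_{k+1})+S_r(p_k/q_k)
\]
when $a_{k+1}$ is large. The last term depends on $\al$ only through
$a_1,\dots,a_k$, and for most $\al$ and most $r$ it is of order at most $k$.
The next partial quotient $a_{k+1}$ will infinitely often be much larger than
both this term and $\psi(\log q_{k+1})$. When that happens, \eqref{sign} places
nearly all of the first half of $[0,q_{k+1})$ in $E^-$, and nearly all of the
second half in $E^+$.

The upper bound in Theorem \ref{thm2} needs no information on the size of
$S_r(p_k/q_k)$. In the first half of $[0,q_{k+1})$ the main term is not
positive, so by reflection at most half of each complete block of length $q_k$
gives large values. The incomplete block at the end poses the same problem with
$k-1$ in place of $k$.

\section{Proof of the theorems}

\subsection{Preparatory results}

\begin{lem}\label{lem:formula}
Let $k\ge1$, and write $p/q=p_k/q_k$, $Q=q_{k+1}$ and $\delta=\delta_k$.
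If $0\le N<Q$ and $N=bq+r$ with $0\le r<q$, then
\begin{equation}\label{formula}
S_N(\al)=\frac{F(bq\delta)}{q\delta}+S_r(p/q)+O(\log Q).
\end{equation}
\end{lem}

\begin{proof}
On $J:=[Q^{-2},1-Q^{-2}]$, both $|f|$ and the total variation of $f$ are
$O(\log Q)$. So if we move some points, each within its own subinterval of $J$,
and these subintervals do not overlap, then the sum of the values of $f$ at the
points changes by $O(\log Q)$.

Since $f$ is even, we may change the signs of $\al$ and $p$ if necessary and
assume that $\al=(p+\delta)/q$. Then $n\al\equiv(j_n+n\delta)/q\pmod1$, where
$j_n\in\{0,\dots,q-1\}$ is the residue of $np$ modulo $q$. By \eqref{delta} we
have $N\delta<1-1/Q$. Hence the intervals
\[
I_j:=\Big[\frac jq,\frac{j+N\delta}q\Big],\qquad 1\le j<q,
\]
are disjoint and contained in $J$.

For $1\le i\le b$ and $(i-1)q<n\le iq$, move the point $(j_n+n\delta)/q$ to
$(j_n+iq\delta)/q$. The points with $j_n=0$, that is, with $n=iq$, stay where
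they are. Every other point moves to the right within $I_{j_n}$, by less than
$\delta$. Points in the same $I_j$ start at least $\delta$ apart, so the paths
do not overlap. After the move, the $i$-th block contributes exactly
$f(iq\delta)$, by \eqref{mult}.

For $bq<n\le N$, move $(j_n+n\delta)/q$ to $j_n/q$. These $r$ paths lie in
different intervals $I_j$, and the new points contribute $S_r(p/q)$. With
$\eta:=q\delta$, we have shown that
\[
S_N(\al)=\sum_{i=1}^bf(i\eta)+S_r(p/q)+O(\log Q).
\]

This is \eqref{formula} if $b=0$. If $b\ge1$, then $[\eta,b\eta]\subset J$,
because $\eta>1/(2Q)$ and $b\eta\le N\delta$. For $2\le i\le b$, the value
$f(i\eta)$ differs from the mean of $f$ on $[(i-1)\eta,i\eta]$ by at most the
variation of $f$ there. Thus
\[
\sum_{i=1}^bf(i\eta)=f(\eta)+\frac{F(b\eta)-F(\eta)}\eta+O(\log Q).
\]
It remains to note that $|f(\eta)|\ll\log Q$ and
$|F(\eta)|/\eta\ll1+\log(1/\eta)\ll\log Q$.
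\end{proof}

We measure the second term in \eqref{formula} by its root mean square
\[
\sigma_k=\sigma_k(\al):=
\Big(\frac1{q_k}\sum_{r=0}^{q_k-1}S_r(p_k/q_k)^2\Big)^{1/2},
\]
which is a function of $a_1,\dots,a_k$ alone.

\begin{lem}\label{lem:sigma}
For every $\eps>0$ there is an $A>0$ such that
$\lambda\{\al:\sigma_k>Ak\}\le\eps$ for all large $k$.
\end{lem}

\begin{proof}
By \eqref{levy}, for large $k$ we have $2\le q_k\le e^{2k}$ outside a set of
measure at most $\eps/2$. Take $\al$ outside this set and write $p/q=p_k/q_k$.
Sum \eqref{fourier} over $x=np/q$, $1\le n\le r$, where $r<q$. The formula for
the Dirichlet kernel and the bound $\sum_{j=1}^{q-1}(q\|j/q\|)^{-1}\ll\log q$
give
\[
S_r(p/q)=-\sum_{1\le m<q/2}\frac{\sin((2r+1)\pi mp/q)}{2m\sin(\pi mp/q)}
+O(\log q).
\]
The numerators are orthogonal as functions of $r$ modulo $q$, since the
frequencies $\pm mp$ are distinct modulo $q$. Moreover,
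\[
\|m\al\|\le\|mp/q\|+1/q\le2\|mp/q\|\le|\sin(\pi mp/q)|.
\]
It follows that
\begin{equation}\label{meansquare}
\sigma_k^2\ll k^2+\sum_{m\le e^{2k}}X_m^2,\qquad X_m:=\frac1{m\|m\al\|}.
\end{equation}
For any $y>0$ we have
\[
\int_0^1\min(X_m,y)^2\,\mathrm d\al
\le2\int_0^\infty\min\Big(\frac1{mt},y\Big)^2\,\mathrm dt=\frac{4y}m.
\]
If $\sum X_m^2\ge y^2$, then also $\sum\min(X_m,y)^2\ge y^2$. So by Markov's
inequality,
\[
\lambda\Big\{\al:\sum_{m\le e^{2k}}X_m^2\ge y^2\Big\}
\le\frac4y\sum_{m\le e^{2k}}\frac1m\le\frac{12k}y.
\]
Now take $y=24k/\eps$ and apply \eqref{meansquare}.
\end{proof}

The next lemma is a variant of the Borel--Bernstein theorem, proved by the usual
conditional Borel--Cantelli argument.

\begin{lem}\label{lem:metric}
Let $\psi$ be as in Theorem \ref{thm1}. For almost every $\al$,
\[
\limsup_{k\to\infty}\frac{a_{k+1}}{k+\psi(2k)+\sigma_k}=\infty.
\]
\end{lem}

\begin{proof}
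Put $\varphi(k):=k+\psi(2k)$. We claim that $\sum1/\varphi(k)=\infty$. If
$\psi(2k)\ge k$ for all large $k$, this holds because $\sum1/\psi(2k)=\infty$ by
monotonicity. Otherwise $\varphi(K)<2K$ for infinitely many $K$, and
$\sum_{K/2<k\le K}1/\varphi(k)\ge1/4$ for each of them.

Fix $C\in\mathbb N$, and let $Y_k:=\lceil C(\varphi(k)+\sigma_k)\rceil$ and
\[
B_k:=\{\al:a_{j+1}<Y_j\text{ for }1\le j<k\},\qquad B:=\bigcap_{k\ge1}B_k.
\]
Every $\al$ with finite limit superior lies in $B$ for some $C$, so it suffices
to show that $\lambda(B)=0$. Both $Y_k$ and membership of $B_k$ are determined
by $a_1,\dots,a_k$. Hence \eqref{cylinder} gives
\[
1\ge\sum_{k\ge1}\lambda(B_k\setminus B_{k+1})
\ge\sum_{k\ge1}\int_{B_k}\frac{\mathrm d\al}{Y_k}
\ge\sum_{k\ge1}\int_B\frac{\mathrm d\al}{Y_k}.
\]
Suppose that $\lambda(B)>0$, and apply Lemma \ref{lem:sigma} with
$\eps=\lambda(B)/2$. For each large $k$ we then have $\sigma_k\le Ak$, and so
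$Y_k\le C(A+2)\varphi(k)$, on a subset of $B$ of measure at least $\eps$. Thus
the last series diverges, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Fix an $\al$ that satisfies \eqref{levy} and the conclusion of Lemma
\ref{lem:metric}. Let $k\to\infty$ along a sequence on which
\[
k+\psi(2k)+\sigma_k=o(a),\qquad a:=a_{k+1},
\]
and use the notation of Lemma \ref{lem:formula}. Eventually $\log Q\le2k$, so
both $\log Q$ and $\psi(\log Q)$ are $o(a)$. By \eqref{delta}, for
$N=bq+r<Q$ we have
\[
a<\frac1{q\delta}<a+2,\qquad
\Big|bq\delta-\frac NQ\Big|\le r\delta+N\Big(\frac1Q-\delta\Big)
\le\frac{2q}Q\le\frac2a.
\]
Each remainder $r$ occurs for at most $2Q/q$ values of $N<Q$. By Chebyshev's
inequality, we therefore have $|S_r(p/q)|\le\sqrt{a\sigma_k}=o(a)$ for all but
at most $2Q\sigma_k/a=o(Q)$ of these $N$. Since $F$ is uniformly continuous,
\eqref{formula} becomes
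\begin{equation}\label{profile}
S_N(\al)=a\big(F(N/Q)+o(1)\big),
\end{equation}
uniformly for $0\le N<Q$ outside a set of $o(Q)$ integers.

Let $0<\eps<1/4$. By \eqref{sign}, $F$ is bounded above by a negative constant
on $[\eps,1/2-\eps]$. As $\psi(\log N)\le\psi(\log Q)=o(a)$, all but $o(Q)$ of
the integers in $[\eps Q,(1/2-\eps)Q]$ belong to $E^-$. Counting up to $Q/2$, we
find that $E^-$ has upper density at least $1-4\eps$. Letting $\eps\to0$ proves
the theorem.\qed

\subsection{Proof of Theorem \ref{thm2}}
In the same way, \eqref{sign} and \eqref{profile} show that all but $o(Q)$ of
the integers in $[(1/2+\eps)Q,(1-\eps)Q]$ belong to $E^+$. Counting up to $Q$
and letting $\eps\to0$, we see that $E^+$ has upper density at least $1/2$.

For the upper bound, let $\al$ be any irrational satisfying \eqref{levy}. For
integers $M\ge0$, define
\begin{align*}
D(M,t)&:=\#\{0\le N<M:S_N(\al)>t\}-M/2,\\
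D_k(t)&:=\max_{0\le M\le q_k}D(M,t).
\end{align*}
We claim that there is an absolute constant $c>0$ such that
\begin{equation}\label{descent}
D_{k+1}(t+L)\le D_k(t)\qquad
\text{whenever } k\ge1 \text{ and } t\ge L\ge c\log q_{k+2}.
\end{equation}

Write $q=q_k$ and $Q=q_{k+1}$. If $c$ is large enough, then
\begin{align}
S_N(\al)+S_{R-1-N}(\al)&\le L
&&(R\in\{q,Q\},\ 0\le N<R),\label{pair}\\
S_N(\al)&\le S_{N\bmod q}(\al)+L
&&(0\le N\le Q/2).\label{drop}
\end{align}
Indeed, \eqref{pair} follows from \eqref{reflection} and the case $b=0$ of Lemma
\ref{lem:formula}, used with the indices $k$ and $k+1$. For \eqref{drop}, apply
Lemma \ref{lem:formula} to both $N$ and $N\bmod q$, and note that
$F(bq\delta)\le0$ because $bq\delta\le1/2$.

Now let $M\le Q$. If $M>Q/2$, then $N\mapsto Q-1-N$ is an involution of the
integers in $[Q-M,M)$. By \eqref{pair}, at most half of them satisfy
$S_N(\al)>t+L$, so $D(M,t+L)\le D(Q-M,t+L)$. We may therefore assume that
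$M\le Q/2$. Write $M=uq+v$ with $0\le v<q$. Then \eqref{drop} gives
\[
D(M,t+L)\le uD(q,t)+D(v,t).
\]
Here $D(q,t)\le0$ by \eqref{pair}, and $D(v,t)\le D_k(t)$. This proves
\eqref{descent}.

Finally, suppose that $\psi(k)/k\to\infty$, and fix $j\in\mathbb N$. Given a
large $M$, choose $k$ with $q_k\le M<q_{k+1}$ and put $L=c\log q_{k+2}$.
Applying \eqref{descent} with the indices $k,k-1,\dots,k-2j$, we obtain
\[
D\big(M,(2j+2)L\big)\le D_{k-2j}(L)\le q_{k-2j}\le2^{-j}M.
\]
By \eqref{levy} we have $L\ll\log M$ for large $M$. So once $M$ is large enough,
every $N\ge\sqrt M$ satisfies
$\psi(\log N)\ge\psi(\frac12\log M)>(2j+2)L$. Consequently,
\[
\#\{N\in E^+:N<M\}\le\sqrt M+\Big(\frac12+2^{-j}\Big)M.
\]
Since $j$ is arbitrary, $E^+$ has upper density at most $1/2$.\qed

\end{document}
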